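\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title{Jordan--Wigner fermionization for spin--$\frac12$ systems in two dimensions:\\
The shortest possible strings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known exact mappings of $N=L^2$ spins $\frac12$ on a square lattice onto $N$ spinless fermions produce exchange terms with of order $L$ or more Fermi operators. We construct a mapping, without auxiliary modes or constraints, in which every exchange and field term contains only $O(L^{2/3})$ Fermi operators. We prove that for the terms of the $XYZ$ model no unitary transformation does better. For the isotropic $XY$ and Heisenberg models in a field, the number of modes per term is optimal up to a factor $(\log L)^{1/3}$. In $d$ dimensions $L^{2/3}$ is replaced by $N^{(d-1)/(2d-1)}$.
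\end{abstract}

\maketitle

\section{Introductory remarks}

The Jordan--Wigner transformation \cite{JW} solves the spin--$\frac12$ $XY$ chain because the strings attached to neighbouring spins cancel \cite{LSM}. On an $L\times L$ lattice they do not. The two--dimensional transformations of Fradkin \cite{Fradkin}, Wang \cite{Wang} and Azzouz \cite{Azzouz}, reviewed by Derzhko \cite{Derzhko}, are exact, but they leave in the exchange terms a phase factor which depends on many other sites. There are about $L^2$ such sites for Wang's choice of phases and $L-1$ for that of Azzouz.

Later work has gone in three directions. Renumbering the sites shortens the strings by a constant factor \cite{MD,CS}, and the phases can be optimized variationally \cite{HGS,Tabrizi}. Auxiliary degrees of freedom remove the strings, at the price of constraints or gauge fields \cite{VC,Kitaev,CKR}; without them fermions cannot be represented strictly locally by spins \cite{Guaita}. Tree encodings \cite{BK,Jiang} represent a Fermi operator by $O(\log N)$ spin operators (see Ref.~\cite{Chien} for a recent review). They do not help in the direction from spins to fermions, since some single--spin operators then involve a finite fraction of all modes. We know of no earlier constraint--free fermionization with strings of length $o(L)$. Here we determine how short the strings can be.

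Let $\Lambda=\{0,\ldots,L-1\}^d$ be a lattice with open boundaries, where $d\ge2$, $L\ge2$ and $N=L^d$. Our Hamiltonian has arbitrary nearest neighbour couplings,
\begin{equation}
\label{H}
H=\sum_{\langle i,j\rangle}\left(J^x_{ij}s^x_is^x_j+J^y_{ij}s^y_is^y_j+J^z_{ij}s^z_is^z_j\right)+\sum_ih_is^z_i .
\end{equation}
We write $X_i,Y_i,Z_i$ for $2s_i^x,2s_i^y,2s_i^z$. By a \emph{fermionization} we mean any unitary map $U$ of the spin space onto the Fock space of $N$ modes $c_0,\ldots,c_{N-1}$, and we identify an operator $O$ with $UOU^+$. Every operator is a unique linear combination of the monomials $\gamma_A=\prod_{a\in A}\gamma_a$ in the $2N$ Majorana operators
\begin{equation}
\gamma_{2p}=c_p^++c_p,\qquad \gamma_{2p+1}={\rm i}\,(c_p^+-c_p).
\end{equation}
The \emph{degree} $\deg O$ is the largest $|A|$ in this expansion. The \emph{length} $\len O$ is the number of modes which occur in it, so that $\deg O\le2\len O$. An operator is \emph{even} if all the $|A|$ which occur are even.

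Put $\alpha=d/(d-1)$. Throughout, $C$ and $c$ are positive constants which depend only on $d$, and $i,j$ in a two--spin operator are nearest neighbours. We prove three statements.

\medskip\noindent
{\bf (A)} \emph{Let $1\le K<L$ and $K\equiv1\pmod4$. There is a fermionization in which all $Z_i$ and $X_iX_j$ are, up to phases, even monomials with}
\begin{equation}
\label{A}
\len Z_i\le CK^d,\qquad \len X_iX_j\le C(L/K)^{d-1}.
\end{equation}

\noindent
{\bf (B)} \emph{Let $1\le v\le w$. If in some fermionization $\deg Z_iZ_j\le v$ and $\deg X_iX_j\le w$ for all bonds, then}
\begin{equation}
\label{B}
v\,w^\alpha\ge cN .
\end{equation}

\noindent
{\bf (C)} \emph{Let $1\le v\le w$ and let $H_{ij}=X_iX_j+Y_iY_j+\kappa Z_iZ_j$ with any real $\kappa$. If in some fermionization all $Z_i$ and $H_{ij}$ are even, with $\len Z_i\le v$ and $\len H_{ij}\le w$, then}
\begin{equation}
\label{C}
v\,w^\alpha\log(2v)\ge cN .
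\end{equation}

Note that $Y_iY_j=-X_iX_jZ_iZ_j$. Take in (A) the largest admissible $K\le L^{(d-1)/(2d-1)}$, and take $v=w$ in (B). This gives our main result:
\begin{equation}
\label{main}
cN^{\frac{d-1}{2d-1}}\;\le\;\min_U\;\max_{\text{terms of (\ref{H})}}\deg\;\le\;CN^{\frac{d-1}{2d-1}},
\end{equation}
and the same holds for the length. On the square lattice both sides are of order $N^{1/3}=L^{2/3}$.

We first rewrite the one--dimensional transformation in a form which leaves more freedom (Section II), and then use this freedom to prove (A) (Section III). The bound (B) is derived in Section IV. The isotropic models need a different argument (Section V). We end by comparing our transformation with the earlier ones (Section VI).

\section{The Jordan--Wigner transformation along a chain of sets}

Let $n_p=c_p^+c_p$. In one dimension the operator which flips $n_p$ without a sign is $\xi_p=\prod_{q<p}(1-2n_q)\,(c_p^++c_p)$. These operators commute, and
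\begin{equation}
\label{1d}
\xi_{p-1}\xi_p=(c_{p-1}^+-c_{p-1})(c_p^++c_p).
\end{equation}
Usually $n_p$ describes a single spin. We let it be the parity of a set of spins, as in the linear encodings of Refs.~\cite{BK,SRL,SW}.

Subsets of $\Lambda$ are added modulo 2. Take a sequence of sets
\begin{equation}
\label{chain}
F_0=\Lambda,\;F_1,\;\ldots,\;F_{N-1},\;F_N=\emptyset
\end{equation}
with \emph{increments} $\Delta_p=F_p+F_{p+1}$. We call it a \emph{chain} if every one--site set is a sum of increments,
\begin{equation}
\label{site}
\{i\}=\sum_{p\in C_i}\Delta_p .
\end{equation}
The $N$ increments then form a basis. Label a spin configuration by its set $\sigma$ of down spins, and map it to the Fock state with
\begin{equation}
n_p=|\Delta_p\cap\sigma|\bmod2 .
\end{equation}
This is a bijection of orthonormal bases and hence a fermionization. From (\ref{site}) we get
\begin{equation}
\label{Z}
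Z_i=\prod_{p\in C_i}(1-2n_p).
\end{equation}
The operator $X_i$ flips those $n_p$ for which $i\in\Delta_p$. Thus $X_i=\xi_0\prod_{p\ge1:\,i\in F_p}\xi_{p-1}\xi_p$. We say that a set \emph{separates} a bond if it contains exactly one end of it. Then
\begin{equation}
\label{XX}
X_iX_j=\prod_{p:\;F_p\text{ separates }\langle i,j\rangle}(c_{p-1}^+-c_{p-1})(c_p^++c_p).
\end{equation}
Both (\ref{Z}) and (\ref{XX}) are even monomials. Since $\sum_p\Delta_p=\Lambda$, the product $\prod_iZ_i$ is the fermion parity.

We therefore need a chain in which every site is a sum of few increments and every bond is separated by few members. The transformation of Azzouz corresponds to $F_p=\{p,\ldots,N-1\}$, with the sites numbered line by line. There $|C_i|=1$, but in two dimensions a bond between two lines is separated by $L$ members.

\section{The Jordan--Wigner transformation in two and more dimensions (sliding boxes)}

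We shall use boxes of side $b\approx L/K$, in all positions, as the members of the chain. A bond is separated by only $O(b^{d-1})$ boxes. On the other hand, a site is a sum of $2^d$ orthants, and each orthant is tiled by $O(K^d)$ boxes. It remains to order the boxes so that these sums also consist of few increments.

Put $b=\lfloor(L-1)/K\rfloor$ and $\ell=Kb$, so that $\ell+1\le L\le2\ell$. We begin with an auxiliary lattice $\Lambda'$ of size $\ell\times\cdots\times\ell\times(\ell+1)$. Its sites are numbered by $n=\sum_\mu x_\mu e_\mu$, where $e_\mu=\ell^{\mu-1}$. With $\lambda=\ell^{d-1}$ and $R=b\lambda$, the number of sites is
\begin{equation}
N'=\lambda+KR .
\end{equation}
We identify a subset of $\Lambda'$ with the sum of $z^n$ over its sites, in the polynomial notation customary for Pauli operators \cite{Haah}. Coefficients are taken modulo 2, and $z^{N'}=0$. Every $1+z^e$ with $e\ge1$ is then invertible, and $\Lambda'=1/(1+z)$. Define
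\begin{equation}
t=\prod_{\mu=1}^d\frac{1+z^{be_\mu}}{1+z^{e_\mu}},\qquad
g=\prod_{\mu=1}^{d-1}\frac{1+z^{e_{\mu+1}}}{1+z^{be_\mu}},\qquad
\theta_n=\frac{z^n\,t}{1+z^R}.
\end{equation}
The set $z^nt$ is a box with a corner at $n$, wrapped helically at the sides and cut off at the top. The set $\theta_n$ is a column of such boxes. The set $g$ has $K^{d-1}$ elements, all smaller than $\lambda$, and contains $0$. The product $gt$ telescopes to $(1+z^R)/(1+z)$. Hence $g\theta_0=\Lambda'$ and $(1+z)g\theta_0=1$, that is,
\begin{equation}
\label{tile}
\sum_{j\in g}\theta_j=\Lambda',\qquad
z^n=\sum_{j\in g}\left(\theta_{n+j}+\theta_{n+j+1}\right).
\end{equation}

For $0\le r<R$ and $0\le k<K$ let
\begin{equation}
F_{r,k}=z^{\lambda+r+kR}\,t+(K-1-k)\Lambda' .
\end{equation}
The last term replaces the box by its complement when $K-1-k$ is odd. Our preliminary sequence is
\begin{equation}
\label{pre}
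\Lambda',\;F_{0,0},\ldots,F_{0,K-1},\;F_{1,0},\ldots,F_{1,K-1},\;\ldots,\;F_{R-1,K-1},\;\emptyset .
\end{equation}
It has $M=\ell^d+1$ members before the final $\emptyset$. We also introduce $\vartheta_n=\theta_n+\Lambda'$ for $0\le n<\lambda$, and call $\vartheta_1,\ldots,\vartheta_{\lambda-1}$ the \emph{spare sets}. Together with the members they make $M+\lambda-1=N'$ sets. As $K$ is odd, the first relation in (\ref{tile}) gives
\begin{equation}
\label{v0}
\vartheta_0=\sum_{j\in g,\;j\ne0}\vartheta_j .
\end{equation}

Let us count the sets which separate a bond. Its ends are $n-e_\mu$ and $n$ for some $n$ and $\mu$. A set $f$ separates them precisely when $z^n$ occurs in $(1+z^{e_\mu})f$. Taking the complement of $f$ makes no difference. The polynomial $(1+z^{e_\mu})t$ has at most $2b^{d-1}$ terms, so at most $2b^{d-1}$ of the translates $z^pt$ separate the bond. Each member of (\ref{pre}) other than $\Lambda'$ and $\emptyset$ is built from its own translate. Each spare set is built from the translates in its own residue class modulo $R$. Therefore a bond is separated by at most $2b^{d-1}$ members of (\ref{pre}) and at most $2b^{d-1}$ spare sets.

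Next we express the sites through increments. We use a simple rule: the sum of an even number of members, chosen among $m+1$ consecutive ones, is a sum of at most $m$ increments. Put $\Phi_{r,k}=\sum_{k'=k}^{K-1}F_{r,k'}$, with $\Phi_{r,K}=\emptyset$. Then
\begin{equation}
\theta_{\lambda+r+kR}=\Phi_{r,k}+\binom{K-k}{2}\Lambda',\qquad 0\le k\le K .
\end{equation}
A term $\theta_n+\theta_{n+1}$ of (\ref{tile}) vanishes for $n\ge N'$. For $n<N'$ there are four cases.

\begin{enumerate}
\item If $n=\lambda+r+kR$ with $0\le r<R-1$ and $0\le k<K$, the term equals $\Phi_{r,k}+\Phi_{r+1,k}$. This is a sum of an even number of members among $2K$ consecutive ones.

\item If $n=\lambda+R-1+kR$ with $0\le k<K$, it equals
\[
\Phi_{R-1,k}+\left[\Phi_{0,k+1}+(K-1-k)\Lambda'\right].
\]
The first part lies among the last $K+1$ members, and we make their number even by including $\emptyset$ if necessary. The bracket lies among the first $K+1$ members. It contains an even number of them, because $\Phi_{0,k+1}$ has $K-1-k$ terms.

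\item If $n=\lambda-1$, it equals $\vartheta_{\lambda-1}+\left[\Lambda'+\Phi_{0,0}\right]$, since $\binom K2$ is even for $K\equiv1\pmod4$. The bracket is the sum of the first $K+1$ members, and $K+1$ is even.

\item If $n<\lambda-1$, it equals $\vartheta_n+\vartheta_{n+1}$.
\end{enumerate}

In each case we need at most $2K$ increments and two of the $\vartheta$'s. The sum in (\ref{tile}) has $K^{d-1}$ terms. The set $\vartheta_0$ occurs in at most one of them and is removed with (\ref{v0}). Thus every site of $\Lambda'$ is a sum of at most $2K^d$ increments of (\ref{pre}) and at most $3K^{d-1}$ spare sets.

We now return to $\Lambda$ and put $m=2^d$. In each coordinate choose a nondecreasing map from $\{0,\ldots,L-1\}$ onto the corresponding side of $\Lambda'$ which takes every value once or twice. The resulting map $\Lambda\to\Lambda'$ sends neighbours to equal or neighbouring sites. The preimage of a site is a cell of at most $m$ sites. Replace all our sets by their preimages. Mark one site in each cell, and add the $N-N'$ unmarked one--site sets to the list of spare sets. The list now has $N-M$ entries, and $N-M\le(m-1)M$ because $L\le2\ell$.

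Assign the spare sets to the $M$ members before $\emptyset$, at most $m-1$ to each. After a member $F$, insert $F+f$ for every spare set $f$ assigned to it. The new sequence has the form (\ref{chain}). Each old increment is a sum of at most $m$ new ones, and each spare set $f=F+(F+f)$ is a sum of at most $m-1$ new ones. A marked site is the sum of its cell and at most $m-1$ unmarked sites. The new sequence is therefore a chain, with
\begin{equation}
\label{up1}
\len Z_i=|C_i|\le m\,(5K^d+m).
\end{equation}
The set $F+f$ separates a bond only if $F$ or $f$ does, and at most two one--site sets separate a given bond. Hence at most $2mb^{d-1}+2b^{d-1}+2$ members of the chain separate it. By (\ref{XX}),
\begin{equation}
\label{up2}
\len X_iX_j\le4(m+1)\,b^{d-1}+4 .
\end{equation}
Since $b\le L/K$, this proves (A).

\section{$s=\frac12$ $XYZ$ model}

We turn to (B), in which $U$ is an arbitrary unitary map. The idea is as follows. The product of all Majorana operators but one has almost the maximal degree. Yet it nearly commutes with most bond operators, so in spin language it is built from small domains. If $v$ and $w$ were too small, such domains could not produce a high degree.

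We need two geometrical facts. Let $\partial S$ be the set of bonds separated by $S$. Bollob\'as and Leader \cite{BL} proved that $|\partial S|\ge\min_{1\le r\le d}r|S|^{1-1/r}L^{d/r-1}$ for $|S|\le N/2$. Each term in the minimum is at least $|S|^{1-1/d}$, so
\begin{equation}
\label{iso}
|S|\le|\partial S|^\alpha\qquad\text{for }|S|\le N/2 .
\end{equation}

The second fact is this. Let $|S|\le N/2$ and $|\partial S|\le p$, let $o$ be any site, and let $\tilde S=S+|S|\{o\}$, which has even size. Then $\prod_{i\in\tilde S}X_i$ is a product of at most
\begin{equation}
\label{tree}
|S|+4dL\,p^{1/\alpha}
\end{equation}
bond operators $X_iX_j$, and likewise for $Z$.

To see this, note that $S$ has at most $p$ connected components. Take a spanning tree and one point in each of them, and add the point $o$. These points are joined by the usual estimate for short networks \cite{Few}. Given $k\ge2$ points, divide the lattice into $q^d<k$ equal cubes, with $q=\lceil k^{1/d}\rceil-1\ge k^{1/d}/2$. Two points lie in the same cube, at a distance of at most $2dLk^{-1/d}$. Join them, discard one, and repeat. The total length is at most $2dL\sum_{k\le p}k^{-1/d}\le4dLp^{1/\alpha}$. We have obtained a connected graph which contains $\tilde S$ and has at most (\ref{tree}) bonds. Pair up the sites of $\tilde S$ and multiply the bond operators along connecting paths in this graph. Repeated bonds cancel, and the claim follows.

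We use the scalar product $\langle O,O'\rangle=2^{-N}\operatorname{Tr}O^+O'$ and its norm. Both the monomials $\gamma_A$ and the Pauli strings $P=X^SZ^T\equiv\prod_{i\in S}X_i\prod_{i\in T}Z_i$ form orthonormal bases. Let $\Gamma_a$ be the product of the $2N-1$ Majorana operators other than $\gamma_a$. It anticommutes with $\gamma_A$ if $a\in A$ and commutes with it otherwise. As in the familiar formula for the size of an operator \cite{RSS}, a unitary $O=\sum_AO_A\gamma_A$ therefore satisfies
\begin{equation}
\label{size}
\sum_a\|[\Gamma_a,O]\|^2=4\sum_A|A|\,|O_A|^2\le4\deg O .
\end{equation}

Give the pair $(a,P)$ the probability $|\langle P,\Gamma_a\rangle|^2/(2N)$. The string $X^SZ^T$ anticommutes with $X_iX_j$ precisely when $\langle i,j\rangle\in\partial T$. For $O=X_iX_j$, Eq.~(\ref{size}) says that this event has probability at most $w/(2N)$. There are fewer than $dN$ bonds, so the mean of $|\partial T|$ is at most $dw/2$. In the same way the mean of $|\partial S|$ is at most $dv/2$. With probability at least $3/4$ we thus have
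\begin{equation}
\label{good}
|\partial S|\le4dv,\qquad|\partial T|\le4dw .
\end{equation}

Let $S_0$ be the smaller of $S$ and its complement, with ties broken in a fixed way, and define $T_0$ likewise. By (\ref{iso}), a string obeying (\ref{good}) has $|S_0|\le(4dv)^\alpha$ and $|T_0|\le(4dw)^\alpha$. If $2(4dw)^\alpha>N/4$, then (\ref{B}) already holds. Otherwise $S_0\cup T_0$ covers at most a quarter of the lattice. Averaging over the sites, we find a site $o$ such that, with probability at least $9/16$, both (\ref{good}) and $o\notin S_0\cup T_0$ hold. We call the strings with these properties \emph{good}. Then
\begin{equation}
\label{lower}
\sum_a\sum_{P\text{ good}}|\langle P,\Gamma_a\rangle|^2\ge N .
\end{equation}

A good string is $P=\pm\Pi\,X^{S_0}Z^{T_0}$, where $\Pi$ is one of $1$, $X^\Lambda$, $Z^\Lambda$, $X^\Lambda Z^\Lambda$. Sort the good strings into 16 classes according to $\Pi$ and the parities of $|S_0|$ and $|T_0|$. Within a class,
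\begin{equation}
P=\pm WQ,\qquad W=\Pi\,X_o^{|S_0|}Z_o^{|T_0|},\qquad Q=X^{\tilde S_0}Z^{\tilde T_0},
\end{equation}
where $W$ is fixed and different $P$ give different $Q$.

The string $Q$ has two properties. First, it commutes with $W$. Indeed, it commutes with $\Pi$ because $\tilde S_0$ and $\tilde T_0$ have even sizes, and at the site $o$ it equals $X_o^{|S_0|}Z_o^{|T_0|}$. Second, the degree of a product is at most the sum of the degrees, so (\ref{tree}) gives $\deg Q\le D$ with
\begin{equation}
\label{D}
D=w\left[(4dv)^\alpha+4dL(4dv)^{1/\alpha}\right]+v\left[(4dw)^\alpha+4dL(4dw)^{1/\alpha}\right].
\end{equation}

Expand $W^+=\sum_A\omega_A\gamma_A$, where $\sum_A|\omega_A|^2=1$. By the first property and the cyclicity of the trace,
\begin{equation}
\pm\langle P,\Gamma_a\rangle=\langle Q,W^+\Gamma_a\rangle
=\tfrac12\langle Q,W^+\Gamma_a+\Gamma_aW^+\rangle
=\Big\langle Q,\sum_{A\not\ni a}\omega_A\gamma_A\Gamma_a\Big\rangle .
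\end{equation}
For $a\notin A$ the monomial $\gamma_A\Gamma_a$ has degree $2N-1-|A|$. By the second property, only the terms with $2N-|A|\le D+1$ contribute. The strings $Q$ are orthonormal, so Bessel's inequality yields
\begin{equation}
\label{upper}
\sum_a\sum_{P\text{ in the class}}|\langle P,\Gamma_a\rangle|^2
\le\sum_{A:\;2N-|A|\le D+1}(2N-|A|)\,|\omega_A|^2\le D+1 .
\end{equation}
Comparing with (\ref{lower}), we get $N\le16(D+1)$.

Finally put $x=vw^\alpha/N$. Since $1\le v\le w$, we have $1\le wv^\alpha\le Nx$ and $Lvw^{1/\alpha}\le Lwv^{1/\alpha}=Nx^{1/\alpha}$. Inserting (\ref{D}) gives
\begin{equation}
\frac1{16}\le\left(2(4d)^\alpha+1\right)x+8d\,(4dx)^{1/\alpha}.
\end{equation}
Hence $x\ge c$, which is (B). Only two components of the exchange were used, so the lower bound in (\ref{main}) holds also without the field.

\section{$s=\frac12$ isotropic $XY$ and Heisenberg models}

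In the isotropic models only the combination $H_{ij}$ enters the Hamiltonian. A transformation might shorten it without shortening $X_iX_j$ itself. We now prove (C), which limits this possibility.

Put $\eta_p=c_p^++c_p$. Let $S_p$ be the set of sites $i$ for which the mode $p$ occurs in $Z_i$. Let $B_p$ be the set of bonds for which it occurs in $H_{ij}$. An even operator commutes with $\eta_p$ if the mode $p$ does not occur in it. Since $\sum_p|S_p|\le Nv$ and $\sum_p|B_p|\le dNw$, at least $N/2$ modes satisfy
\begin{equation}
|S_p|\le4v,\qquad|B_p|\le4dw .
\end{equation}
We keep only these modes.

For such a mode, delete the bonds of $B_p$ and the bonds touching $S_p$. At most $12dw$ bonds are deleted. By (\ref{iso}), the resulting components with at most $N/2$ sites contain together at most $\rho=(24dw)^\alpha$ sites. If $\rho\ge N$, then (\ref{C}) holds. Otherwise one component is larger than $N/2$, and its complement $\Omega_p$ satisfies $S_p\subset\Omega_p$ and $|\Omega_p|\le\rho$.

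On every remaining bond, $\eta_p$ commutes with the operator
\begin{equation}
\tfrac12\left(1+H_{ij}+(1-\kappa)Z_iZ_j\right),
\end{equation}
which transposes the two spins. It thus commutes with all permutations of the spins outside $\Omega_p$. It also commutes with every $Z_i$ outside $S_p$. Consequently $\eta_p$ changes only the spins in $S_p$, and its matrix element $\langle\sigma'|\eta_p|\sigma\rangle$ then depends only on $\sigma\cap\Omega_p$, $\sigma'\cap\Omega_p$ and the total number $|\sigma|$.

Each site belongs to at most $v$ of the sets $S_p$. A given $\Omega_p$ therefore meets at most $\rho v$ of them. Join two modes $p\ne p'$ if $S_{p'}$ meets $\Omega_p$ or $S_p$ meets $\Omega_{p'}$. This graph has mean degree at most $2\rho v$. By Tur\'an's theorem there are
\begin{equation}
\label{turan}
k\ge\frac{N}{2(2\rho v+1)}
\end{equation}
modes, relabelled $1,\ldots,k$, with $S_b\cap\Omega_a=\emptyset$ for all $a\ne b$. These modes can affect one another only through the total magnetization. We show that this allows only a small $k$.

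The product $\eta_k\cdots\eta_1$ is unitary, so it has a nonzero matrix element between some configurations $\sigma$ and $\sigma'$. For $A\subset\{1,\ldots,k\}$, let $\sigma^A$ agree with $\sigma'$ on the sets $S_a$ with $a\in A$, and with $\sigma$ elsewhere. Put
\begin{equation}
f_a(A)=\langle\sigma^{A+\{a\}}|\eta_a|\sigma^A\rangle,\qquad q_a=|\sigma^{\{a\}}|-|\sigma| .
\end{equation}
Then $|q_a|\le4v$ and $|\sigma^A|=|\sigma|+\sum_{a\in A}q_a$. The amplitude $f_a(A)$ depends only on $|\sigma^A|$ and on whether $a\in A$.

The sets $S_a$ are disjoint. Hence the matrix element of $\prod_{a\in B}\eta_a$ between $\sigma^A$ and $\sigma^{A+B}$ is a single product of amplitudes $f_a$. Reordering $\eta_k\cdots\eta_1$ changes only its sign, so $f_a(A)\ne0$ whenever $a\notin A$. As $\eta_a$ is Hermitian, the same is true for $a\in A$.

We borrow a notion from additive combinatorics \cite{TV}. Call a set $I$ of modes \emph{dissociated} if the pairs $\left(\sum_{a\in A}q_a,\;|A|\bmod2\right)$ are different for all $A\subset I$. Counting the possible pairs gives $2^{|I|}\le2(4v|I|+1)$, and therefore $|I|\le2\log_2(20v)$.

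Suppose that $k>4\log_2(20v)$. Choose a maximal dissociated set $I_1$, then a maximal dissociated set $I_2$ among the other modes, and then a mode $a$ outside both. By maximality there are sets $E_1\subset I_1$ and $E_2\subset I_2$ of odd size, and signs $\epsilon_b$, such that
\begin{equation}
q_a=\sum_{b\in E_1}\epsilon_bq_b=\sum_{b\in E_2}\epsilon_bq_b .
\end{equation}
Put $E_3=\{a\}$ and $A=\{b\in E_1\cup E_2:\epsilon_b=-1\}$. The three operators $V_j=\prod_{b\in E_j}\eta_b$ anticommute, because the sets $E_j$ are disjoint and odd. Each of the moves $A\to A+E_j$ changes $|\sigma^A|$ by the same amount $q_a$. For $l\ne j$ consider the nonzero amplitudes
\begin{equation}
\phi_j=\langle\sigma^{A+E_j}|V_j|\sigma^A\rangle,\qquad
\phi_j'=\langle\sigma^{A+E_l+E_j}|V_j|\sigma^{A+E_l}\rangle .
\end{equation}
The second one does not depend on $l$, since the earlier move enters it only through the total number of down spins. Anticommutation gives $\phi_j'\phi_l=-\phi_l'\phi_j$ for every pair, that is,
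\begin{equation}
\frac{\phi_1'}{\phi_1}=-\frac{\phi_2'}{\phi_2}=\frac{\phi_3'}{\phi_3}=-\frac{\phi_1'}{\phi_1}.
\end{equation}
This is impossible. (The use of three moves to detect Fermi statistics goes back to Levin and Wen \cite{LW}.) Thus $k\le4\log_2(20v)$, and (\ref{turan}) gives (C).

\section{The 2D $s=\frac12$ models: A comparison of the transformations}

For the square lattice the largest lengths of the terms are as follows.
\begin{center}
\begin{tabular}{lcc}
\hline\hline
Transformation & \quad Field term\quad & \quad Exchange term\quad\\
\hline
Wang \cite{Wang} & $1$ & of order $L^2$\\
Azzouz \cite{Azzouz} & $1$ & $L+1$\\
Optimal numbering \cite{MD,CS} & $1$ & at least of order $L$\\
Section III & $O(L^{2/3})$ & $O(L^{2/3})$\\
\hline\hline
\end{tabular}
\end{center}

The earlier transformations in the table all keep $s^z=n-\frac12$. Statement (C) with $v=1$ shows that every such transformation with even exchange terms has strings of length at least $cL$. This covers an arbitrary matrix of phases in Wang's ansatz. Within this class the transformation of Azzouz is thus optimal up to a constant, and shorter strings require a many--body $s^z$. The price is known exactly. For each admissible $K\le L^{1/3}$, Eq.~(\ref{A}) gives $v=O(K^2)$ and $w=O(L/K)$, which saturates the bound $vw^2\ge cN$ of (B).

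For the isotropic $XY$ and Heisenberg models in a field, (A) and (C) place the optimal length between $c(N/\log N)^{1/3}$ and $CN^{1/3}$. We have not closed this gap in general. It is absent for transformations which send Pauli strings to monomials. For those, $X_iX_j$ and $Y_iY_j$ have degree at most $\deg H_{ij}$, so (B) applies directly, even in zero field. For general $U$ and isotropic exchange alone, without the field terms, our arguments give no lower bound.

Our lower bounds concern the individual terms of (\ref{H}), as is appropriate for a transformation meant to serve for all couplings. They do not restrict a transformation tailored to one fixed Hamiltonian. The gain in (A) is asymptotic, and the constants in (\ref{up1}) and (\ref{up2}) have not been optimized. The modes which enter one term are scattered over the system, and the total magnetization is no longer the number of fermions. We do not claim that the new transformation improves the mean--field energies discussed in Ref.~\cite{Derzhko}; other compact encodings were found to make such energies worse \cite{Henderson}. Whether strings of length $o(L)$ are compatible with conservation of the fermion number is left open.

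\end{document}
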